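\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{outline}{Outline}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title[Alexandrov--Fenchel inequalities without convexity or symmetry]{On the Alexandrov--Fenchel inequalities without convexity or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among convex hypersurfaces in $\R^{n+1}$ of given area, the round sphere has the least total $k$-th mean curvature. Recent work shows that convexity may be dropped, provided the curvature is replaced by its absolute value, in two settings: for surfaces in $\R^3$, and for axisymmetric spheres of any dimension. We prove that this is false for general hypersurfaces. For $k=2$, the round sphere does not minimize the total absolute scalar curvature at fixed area once $n\geq 6$, and the infimum is at most $O(1/n)$ times the spherical value. For $3\leq k\leq n-1$ the infimum is zero. The examples are smooth, embedded and $O(n-1)$-invariant. We also treat the inequalities in which area is replaced by another curvature integral.
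\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma\subset\R^{n+1}$ be a closed hypersurface, which will always mean smooth, compact, connected, embedded and without boundary. Let $\sigma_k$ be the $k$-th elementary symmetric function of its principal curvatures with respect to the outward normal, and let $H_k=\binom nk^{-1}\sigma_k$. Thus $H_k=1$ on the unit sphere $S^n$, whose area we denote by $\omega_n$. For $0\leq \ell<k\leq n-1$, and provided $\int_\Sigma H_\ell\,dA>0$, define the scale-invariant ratio
$$
Q_{\ell,k}(\Sigma)=\left(\frac1{\omega_n}\int_\Sigma |H_k|\,dA\right)\left(\frac1{\omega_n}\int_\Sigma H_\ell\,dA\right)^{-\frac{n-k}{n-\ell}}.
$$
If $\Sigma$ is convex, the Alexandrov--Fenchel inequalities \cite{schneider} state that
\begin{equation}
\label{eqn_AF}
Q_{\ell,k}(\Sigma)\geq 1.
\end{equation}
The basic case is $\ell=0$, where the second integral is the area $|\Sigma|$.

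This paper concerns the question of whether (\ref{eqn_AF}) holds for \emph{every} closed hypersurface. The answer was recently found to be yes for $n=2$ \cite{li_li,fogagnolo_mazzieri,luo_wei}. It is also yes among axisymmetric spheres, for all $n$ and $k$ and all even $\ell$ \cite{sheng_wang}. We show that in general the answer is no. Our main result concerns $k=2$, for which $2\sigma_2$ is the scalar curvature of $\Sigma$.

\begin{thm}
\label{thm_scalar}
For each $n\geq3$ there are $O(n-1)$-invariant closed hypersurfaces $\Sigma_1,\Sigma_2\subset\R^{n+1}$, with $\Sigma_2$ diffeomorphic to $S^n$, such that
$$
Q_{0,2}(\Sigma_1)<\left(\frac4{n-2}\right)^{\frac{n-2}n},\qquad
Q_{0,2}(\Sigma_2)<\left(\frac8{n-2}\right)^{\frac{n-2}n}.
$$
In particular, the round sphere does not minimize the total absolute scalar curvature among closed hypersurfaces of given area if $n\geq6$, nor among embedded spheres if $n\geq10$.
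\end{thm}

When the orders differ by three or more, a simpler construction shows that no constant can repair the inequality.

\begin{thm}
\label{thm_three}
If $\ell\geq0$ and $\ell+3\leq k\leq n-1$, then the infimum of $Q_{\ell,k}$ over embedded spheres in $\R^{n+1}$ is zero.
\end{thm}

The remaining non-consecutive orders are handled, in high dimensions, by a consequence of Theorem \ref{thm_scalar}.

\begin{thm}
\label{thm_two}
If $3\leq k\leq n-1$, there is a closed hypersurface $\Sigma\subset\R^{n+1}$ with $Q_{k-2,k}(\Sigma)<\frac{3k}{n-k}$.
\end{thm}

Together, these results disprove (\ref{eqn_AF}) for every $\ell\leq k-2$ as soon as $n\geq4k$. For $\ell=0$ they decide the question for all $k\geq2$ except in three cases, namely $k=2$ and $n=3,4,5$, which we do not settle. We also do not settle the consecutive case $\ell=k-1$, which includes Minkowski's inequality $Q_{0,1}\geq1$ for $n\geq3$.

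One reason to study (\ref{eqn_AF}) is the long-standing effort to remove convexity from the Alexandrov--Fenchel inequalities. Guan and Li \cite{guan_li} proved them for star-shaped hypersurfaces that are $k$-convex, meaning that $\sigma_1,\dots,\sigma_k\geq0$. Chang and Wang \cite{chang_wang} proved them with non-sharp constants for all $(k+1)$-convex hypersurfaces. Dalphin, Henrot, Masnou and Takahashi \cite{DHMT} replaced the sign condition by an absolute value. They proved (\ref{eqn_AF}) for axisymmetric spheres in $\R^3$ and asked whether the symmetry is needed. Li and Li \cite{li_li}, Fogagnolo and Mazzieri \cite{fogagnolo_mazzieri}, and Luo and Wei \cite{luo_wei} have shown that it is not. The work closest to ours is that of Sheng and Wang \cite{sheng_wang}, who extended the axisymmetric theorem to all $n$ and $k$ and all even $\ell$. (They credit the case $\ell=0$, $k=n-1$ to Li, Wan and Zhang.) Our results show that, in contrast to the situation in $\R^3$, the symmetry cannot be removed from their theorem. It cannot even be reduced from $O(n)$ to $O(n-1)$. Our examples are not mean convex, so they do not bear on the problem for $k$-convex hypersurfaces.

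Another reason comes from the Michael--Simon inequality \cite{michael_simon}, which gives a positive lower bound for $Q_{0,1}$ on all closed hypersurfaces. In Brendle's form \cite{brendle}, the bound is $(|B^n|/\omega_n)^{1/n}$, where $B^n$ is the unit ball, and it tends to $1$ as $n\to\infty$. Theorem \ref{thm_scalar} shows that for the scalar curvature there is no positive bound independent of the dimension. Theorem \ref{thm_three} shows that for $k\geq3$ there is no positive bound in any dimension.

\begin{outline}
Section \ref{sec_examples} computes the curvature integrals of four elementary families of thin hypersurfaces, from which all of our examples are assembled. In section \ref{sec_scalar} we prove Theorem \ref{thm_scalar} by cutting many narrow slots into a thin convex body. Theorems \ref{thm_three} and \ref{thm_two} are proved in section \ref{sec_higher}.
\end{outline}

\section{Examples}
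\label{sec_examples}
The only outside facts we need are classical \cite{schneider}. For the boundary of a convex body, $\int H_j\,dA$ is a constant multiple of a quermassintegral. As such it extends to all convex bodies, is continuous in the Hausdorff metric, and is monotone under inclusion.

\vspace{2mm}
\paragraph{\emph{Example 1 (Squeezing in two directions):}}
Let $v(y,t)$ be a smooth function on a domain in $\R^{n-1}\times\R$ with bounded second derivatives. For $0<\eta\leq1$, put $u(y,t)=\eta\, v(y,t/\eta)$. Then
$$
D^2u=\eta\, S\,(D^2v)\,S,\qquad S=\diag(1,\dots,1,\eta^{-1}),
$$
so every $j\times j$ minor of $D^2u$ is $O(\eta^{j-2})$. Up to sign, the shape operator of the graph of $u$ is $P\,D^2u$, where
$$
P=(1+|Du|^2)^{-1/2}(I+Du\otimes Du)^{-1}
$$
has norm at most $1$. By the Cauchy--Binet formula, the graph of $u$ satisfies
\begin{equation}
\label{eqn_squeeze}
|\sigma_j|\leq C\eta^{j-2},
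\end{equation}
where $C$ depends only on $n$ and $\sup|D^2v|$.

We will use the case $j=2$ in the following form. Let $s\mapsto\gamma(y,s)\in\R^2$ be a smooth family of regular plane curves, with $y$ in a compact domain of $\R^{n-1}$ and $s$ in a compact interval. Let $Y_\eta$ be the hypersurface parametrized by $(y,\eta\gamma(y,s))$. We can cover $Y_1$ by finitely many pieces, each of which becomes the graph of a function $v$ as above after a rotation of $\R^2$. By (\ref{eqn_squeeze}), $\sigma_2$ is bounded on $Y_\eta$ independently of $\eta$. The area of $Y_\eta$ is $O(\eta)$, so
\begin{equation}
\label{eqn_slow}
\int_{Y_\eta}|\sigma_2|\,dA=O(\eta).
\end{equation}

\vspace{2mm}
\paragraph{\emph{Example 2 (Tubes):}}
Write $n=m+\ell$. Let $M\subset\R^{m+1}$ be a compact embedded hypersurface, possibly with boundary, with unit normal $N$ and principal curvatures $\lambda_1,\dots,\lambda_m$. For small $\rho>0$, the tube
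$$
T_\rho(M)=\left\{(p+\rho\theta_0N(p),\,\rho\theta')\;:\;p\in M,\ (\theta_0,\theta')\in S^\ell\right\}\subset\R^{m+1}\times\R^\ell
$$
is embedded. With respect to the normal $(\theta_0N,\theta')$, its principal curvatures are $1/\rho$, repeated $\ell$ times, and $\theta_0\lambda_i/(1+\rho\theta_0\lambda_i)$. Its area element is $\rho^\ell\prod_i(1+\rho\theta_0\lambda_i)\,d\theta\,dA_M$. Therefore, as $\rho\to0$,
\begin{equation}
\label{eqn_tube}
\begin{aligned}
\int_{T_\rho(M)}\sigma_\ell\,dA&\longrightarrow\omega_\ell|M|,\\
\int_{T_\rho(M)}|\sigma_{\ell+j}|\,dA&\longrightarrow\int_{S^\ell}|\theta_0|^j\,d\theta\int_M|\sigma_j|\,dA.
\end{aligned}
\end{equation}
For $\ell=0$ we regard $S^0$ as two points, with $\omega_0=2$.

\vspace{2mm}
\paragraph{\emph{Example 3 (Folds):}}
We fix once and for all a curve in the shape of a straight line with one U-shaped notch. Precisely, let $c=(a,b):\R\to\R^2$ be a smooth embedded unit-speed curve, with $a$ even and with $b$ odd, non-decreasing and unbounded, such that for some $s_0>0$:
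\begin{enumerate}[(i)]
\item on $[-s_0,s_0]$, $c$ runs from $(0,-1)$ to $(0,1)$, and $c'=(\sin\varphi,\cos\varphi)$ with $\varphi$ non-decreasing from $-\frac\pi2$ to $\frac\pi2$;
\item $b=\pm1$ in a neighborhood of $\pm s_0$;
\item $a<0$ for $|s|<s_0$, and $0<a\leq1$ for $|s|>s_0$;
\item $a=1$ wherever $|b|\geq2$.
\end{enumerate}

Let $F\subset\R^n$ be a compact embedded hypersurface, possibly with boundary, with unit normal $N$ and principal curvatures $\lambda_1,\dots,\lambda_{n-1}$. The \emph{fold of size $\eta$ along $F$} is
$$
F_\eta=\left\{(p+\eta a(s)N(p),\,\eta b(s))\;:\;p\in F,\ |s|\leq s_0\right\}\subset\R^n\times\R.
$$
It is embedded for small $\eta$. By (ii), near $s=\pm s_0$ it lies in the hyperplanes $\R^n\times\{\pm\eta\}$. With respect to the normal $(\cos\varphi\, N,-\sin\varphi)$, its principal curvatures are
$$
-\frac{\varphi'}{\eta}\qquad\text{and}\qquad\frac{\lambda_i\cos\varphi}{1+\eta a\lambda_i},
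$$
and its area element is $\eta\prod_i(1+\eta a\lambda_i)\,ds\,dA_F$. Since $\varphi'\cos\varphi\geq0$ has integral $2$,
\begin{equation}
\label{eqn_fold}
\int_{F_\eta}|\sigma_2|\,dA=2\int_F|\sigma_1|\,dA+O(\eta).
\end{equation}
In particular, a fold along a minimal hypersurface carries no scalar curvature in the limit.

\vspace{2mm}
\paragraph{\emph{Example 4 (Pancakes):}}
Let $n\geq3$, and let $E\subset\R^n$ be a convex body with smooth boundary. Join the two faces $E\times\{\pm h\}$ by the fold of size $h$ along $\partial E$, taking $N$ to be the inward normal. The result is a smooth convex hypersurface, which we call the \emph{pancake} $P_h(E)$. By (\ref{eqn_fold}),
\begin{equation}
\label{eqn_pancake}
\int_{P_h(E)}|\sigma_2|\,dA=2\int_{\partial E}\sigma_1\,dA+O(h).
\end{equation}

We will take $E$ close to the double cone
$$
E_\alpha=\left\{(y,z)\in\R^{n-1}\times\R\;:\;|z|\leq(1-|y|)\tan\alpha\right\},\qquad0<\alpha<\tfrac\pi2 .
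$$
Its volume is $\frac{2\omega_{n-2}\tan\alpha}{n(n-1)}$. Its total mean curvature is the limit of that of its outer parallel bodies. The edge contributes $\omega_{n-2}(\pi-2\alpha)$, and the two vertices contribute nothing because $n\geq3$. Each conical face contributes
$$
\omega_{n-2}\int_0^1\frac{(n-2)\sin\alpha}{r}\cdot\frac{r^{n-2}}{\cos\alpha}\,dr=\omega_{n-2}\tan\alpha.
$$
Using $(n-1)\omega_n=2\pi\omega_{n-2}$, we find that as $E\to E_\alpha$,
\begin{equation}
\label{eqn_cone}
\begin{aligned}
2|E|&\longrightarrow\frac{2\tan\alpha}{\pi n}\,\omega_n,\\
2\int_{\partial E}\sigma_1\,dA&\longrightarrow(n-1)\,\omega_n\left(1+\frac2\pi(\tan\alpha-\alpha)\right).
\end{aligned}
\end{equation}

\section{The total absolute scalar curvature}
\label{sec_scalar}
In this section we prove Theorem \ref{thm_scalar}. We use coordinates $(y,t,z)\in\R^{n-1}\times\R\times\R$ and write $r=|y|$. Every object we construct is invariant under the action of $O(n-1)$ on $y$. The plan is as follows:
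\begin{itemize}
\item Cut a narrow slot, parallel to $\{z=0\}$, into a thin slab $\{|t|\leq h\}$. The walls of the slot are flat, so they add area without adding curvature.
\item Let the bottom of the slot be a fold along a catenoid, flattened near $r=1$. By (\ref{eqn_fold}), only the flattening contributes to $\int|\sigma_2|$. The contribution is about $2(n-1)$ per unit of added area, whereas $\sigma_2=\frac{n(n-1)}2$ on the unit sphere.
\item Cut a large number of such slots into a pancake.
\end{itemize}
A slot whose bottom contains the neck of the catenoid passes through the slab and so changes the topology. To obtain a sphere we flatten the catenoid near the axis as well, which doubles the contribution. The two constructions are carried out together and are labeled by $q=1$ and $q=2$.

\begin{proof}[Proof of Theorem \ref{thm_scalar}]
Fix $q\in\{1,2\}$, $\delta\in(0,\frac14)$ and $V>0$. Also fix an $O(n-1)$-invariant smooth convex body $E$ in $(y,z)$-space whose interior contains the disk $\{r\leq1,\ z=0\}$. Two more parameters $\eps$ and $\eta$ will appear. We first take $\eps$ small, and then take $\eta$ small depending on $\eps$. Constants in $O(\eta)$ terms may depend on $\eps$.

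\vspace{2mm}
\paragraph{\emph{Part 1 (The wall):}}
Choose a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[2\delta,1-2\delta]$, is monotone on $[1-2\delta,1-\delta]$, and vanishes on $[1-\delta,\infty)$. If $q=1$, let $\chi=1$ on $[0,2\delta]$. If $q=2$, let $\chi$ vanish on $[0,\delta]$ and be monotone on $[\delta,2\delta]$. In both cases $\int_0^\infty|\chi'|\,dr=q$.

For $0<\eps<\delta^{n-2}$, set $r_0=\eps^{1/(n-2)}$ if $q=1$, and $r_0=0$ if $q=2$. For $r\geq r_0$, define $\psi(r)\in[0,\frac\pi2]$ and $\zeta(r)$ by
$$
\sin\psi=\eps\,\chi(r)\,r^{2-n},\qquad \zeta(r)=(q-1)\eps+\int_{r_0}^r\tan\psi(x)\,dx .
$$
(If $q=2$, then $\psi=0$ near $r=0$.) For $r\geq1-\delta$, the function $\zeta$ is equal to a constant $d>0$. We have $d\to0$ as $\eps\to0$. This is clear if $q=2$, while for $q=1$
$$
d\leq r_0\int_1^{1/r_0}\frac{dx}{\sqrt{x^{2(n-2)}-1}}\leq r_0\arccosh(1/r_0).
$$

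In $(y,t)$-space, consider the sets
$$
G=\{r\geq r_0,\ |t|\leq\zeta(r)\},\qquad C=\partial G,\qquad D=\overline{\{|t|\leq d\}\sm G}.
$$
The hypersurface $C$ is smooth and embedded. Indeed, for $q=1$ it is a catenoid of neck radius $r_0$ in the region $r\leq1-2\delta$, and for $q=2$ it consists of two disjoint graphs. In the region $r\geq1-\delta$ it coincides with $\{|t|=d\}$. The set $D$, which will be the wall of the slot, lies in $\{r\leq1-\delta\}$.

On each of the graphs $t=\pm\zeta(r)$ we have
$$
|\sigma_1|=r^{2-n}\left|(r^{n-2}\sin\psi)'\right|=\eps\, r^{2-n}|\chi'|,
$$
and the area element is $r^{n-2}\sec\psi\,dr\,d\theta$, with $\theta\in S^{n-2}$. Since $\psi=O(\eps)$ on the support of $\chi'$,
\begin{equation}
\label{eqn_C}
\int_C|\sigma_1|\,dA=2q\,\omega_{n-2}\,\eps\left(1+O(\eps^2)\right).
\end{equation}
On the other hand, the slice of $D$ at height $t=\pm\zeta(r)$ is a ball of radius $r$ whenever $\zeta'(r)>0$. Hence
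\begin{equation}
\label{eqn_D}
\begin{aligned}
|D|&=\frac{2\omega_{n-2}}{n-1}\int_{r_0}^1r^{n-1}\tan\psi\,dr\\
&\geq\frac{2\omega_{n-2}\,\eps}{n-1}\int_{2\delta}^{1-2\delta}r\,dr=\frac{\omega_{n-2}\,\eps\,(1-4\delta)}{n-1}.
\end{aligned}
\end{equation}

\vspace{2mm}
\paragraph{\emph{Part 2 (One slot):}}
Let $N$ be the unit normal of $C$ pointing out of $G$, and let $c=(a,b)$ be the curve of Example 3. Define three subsets of $(y,t,z)$-space:
\begin{align*}
X_1&=\{(p+\eta a(s)N(p),\,\eta b(s))\;:\;p\in C,\ |s|\leq s_0\},\\
X_2&=D\times\{\pm\eta\},\\
X_3&=\{(y,\,\pm(d+\eta a(s)),\,\eta b(s))\;:\;y\in\R^{n-1},\ |s|\geq s_0\}.
\end{align*}
These are the bottom of the slot, its two walls, and the faces $|t|=d+\eta$ of the slab together with their rounded lips.

For small $\eta$, the union $X_1\cup X_2\cup X_3$ is a smooth embedded hypersurface. To see this, note that by (iii) the three sets lie over $G$, $D$ and $\{|t|\geq d\}$ respectively, and meet only along their boundaries in the hyperplanes $z=\pm\eta$. By (ii), the part of $X_1$ with $s$ near $s_0$ is a collar of $C$ in $G$, placed at height $z=\eta$. Likewise, the part of $X_3$ with $s$ near $s_0$ is a collar of $\{|t|=d\}$ in $\{|t|\geq d\}$, at the same height. Together with $D\times\{\eta\}$, these collars form an open subset of the hyperplane $z=\eta$. The same holds at $z=-\eta$.

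In the region $r\geq1-\delta$ we have $N=\pm\partial_t$, and the union is
\begin{equation}
\label{eqn_notch}
\{(y,\,\pm(d+\eta a(s)),\,\eta b(s))\;:\;s\in\R\}.
\end{equation}
Thus each face of the slab still has a notch of size $\eta$ there, which we now remove. Choose a smooth function $\tilde b$ with $\tilde b'>0$ that equals $b$ wherever $|b|\geq3$. Choose also a smooth function $\lambda:[1-\delta,\infty)\to[0,1]$ that vanishes near $1-\delta$ and equals $1$ on $[1-\frac\delta2,\infty)$. In (\ref{eqn_notch}), replace $(a,b)$ by
$$
(1-\lambda(r))\,(a,b)+\lambda(r)\,(1,\tilde b).
$$
For each $r$ this is a regular embedded curve: either it is $c$, or its second component has positive derivative. Call the resulting hypersurface $X$. It lies in $\{|t|\leq d+\eta\}$, and it agrees with the pair of hyperplanes $\{|t|=d+\eta\}$ outside of $\{r\leq1,\ |z|\leq3\eta\}$.

We estimate the curvature of $X$. In the region $r\leq1-\delta$, we have $\sigma_2=0$ on $X_2$, which is flat, and on $X_3$, which is a cylinder over a curve. The contribution of $X_1$ is given by (\ref{eqn_fold}) and (\ref{eqn_C}). The region $r\geq1-\delta$ contributes $O(\eta)$, by (\ref{eqn_slow}). Altogether,
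\begin{equation}
\label{eqn_slot}
\int_X|\sigma_2|\,dA=4q\,\omega_{n-2}\,\eps\left(1+O(\eps^2)\right)+O(\eta).
\end{equation}

\vspace{2mm}
\paragraph{\emph{Part 3 (Many slots):}}
Consider the pancake $P_{d+\eta}(E)$, positioned so that its faces are copies of $E$ in the hyperplanes $t=\pm(d+\eta)$. Let
$$
J=\left\lfloor\frac{(n-1)V}{2\omega_{n-2}\,\eps}\right\rfloor.
$$
For small $\eta$, the boxes $\{r\leq1,\ |z-7i\eta|\leq3\eta\}$, $i=1,\dots,J$, are disjoint and lie in the interior of $E$. Over the $i$-th box, replace the two faces of the pancake by the translate of $X$ by $7i\eta$ in the $z$ direction. This produces a smooth, compact, embedded hypersurface $\Sigma$. It is connected, because every point of a slot can be joined within the slot to the unmodified part of the pancake, and that part is connected.

If $q=2$, then $\Sigma$ is isotopic to the pancake, and so is diffeomorphic to $S^n$. For the isotopy, first deform $\zeta$ linearly to the constant $d$. The construction of Part 2 applies throughout if $\eta$ is small, and at the end the slot is given by (\ref{eqn_notch}) for all $r\leq1-\delta$. Then extend $\lambda$ by zero and deform it linearly to the constant $1$.

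The area removed from the faces is $O(\eta)$, and each slot contains two copies of $D$. Thus $|\Sigma|\geq2|E|+2J|D|-O(\eta)$. Now let $\eta\to0$ and then $\eps\to0$, recalling that $d\to0$. By (\ref{eqn_D}), and by (\ref{eqn_pancake}) and (\ref{eqn_slot}),
\begin{equation}
\label{eqn_totals}
\begin{aligned}
\liminf|\Sigma|&\geq2|E|+(1-4\delta)V,\\
\limsup\int_\Sigma|\sigma_2|\,dA&\leq2\int_{\partial E}\sigma_1\,dA+2q(n-1)V.
\end{aligned}
\end{equation}

\vspace{2mm}
\paragraph{\emph{Part 4 (Choice of the parameters):}}
Set
$$
A=\frac{n-2}{4q},\qquad V=\left(A-\frac{2\tan\alpha}{\pi n}\right)\omega_n,\qquad
\beta=1+\frac2\pi\left(\Big(1-\frac{2q}n\Big)\tan\alpha-\alpha\right).
$$
Since $\beta=1-\frac{4q}{\pi n}\alpha+O(\alpha^3)$, we may fix $\alpha>0$ so small that $V>0$ and $\beta<1$. Let $\delta\to0$, and let $E\to E_\alpha$ through invariant smooth convex bodies containing $E_\alpha$ in their interiors. By (\ref{eqn_cone}), the right-hand sides of (\ref{eqn_totals}) converge to
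$$
A\,\omega_n\qquad\text{and}\qquad(n-1)(\beta+2qA)\,\omega_n ,
$$
respectively. Hence the infimum of $Q_{0,2}$ over the hypersurfaces we have constructed is at most
$$
\frac2n(\beta+2qA)\,A^{-\frac{n-2}n}=\frac{2\beta+n-2}{n}\left(\frac{4q}{n-2}\right)^{\frac{n-2}n}<\left(\frac{4q}{n-2}\right)^{\frac{n-2}n}.
$$
This gives $\Sigma_q$. The right-hand side is at most $1$ when $n\geq4q+2$, which proves the last assertion of the theorem.
\end{proof}

\section{Higher mean curvatures}
\label{sec_higher}
We turn to Theorems \ref{thm_three} and \ref{thm_two}. The first uses a single rapid corrugation to create area, an idea that goes back to Nash \cite{nash} and Kuiper \cite{kuiper}. By (\ref{eqn_squeeze}), corrugating a flat disk has almost no effect on $\sigma_j$ for $j\geq3$.

\begin{proof}[Proof of Theorem \ref{thm_three}]
Let $m=n-\ell$ and $j=k-\ell\geq3$. Fix a smooth radial function $\vartheta\geq0$, not identically zero, with compact support in the open unit ball of $\R^m$. Given $L>0$, let $M\subset\R^{m+1}$ be the graph over the closed unit ball of
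\begin{equation}
\label{eqn_corrugation}
u(x)=\eta L\,\vartheta(x)\sin(x_m/\eta).
\end{equation}
This function has the form considered in Example 1, with $v(y,t)=L\vartheta(y,\eta t)\sin t$. The second derivatives of $v$ are bounded independently of $\eta\leq1$, so $|\sigma_j|\leq C\eta$ on $M$, where $C$ depends on $L$ but not on $\eta$. For fixed $L$, the area of $M$ stays bounded as $\eta\to0$, and
$$
|M|\geq\int|\partial_mu|\,dx\longrightarrow\frac{2L}\pi\int\vartheta\,dx.
$$
Given $\Lambda>0$, we can therefore choose first $L$ and then $\eta$ so that
$$
|M|\geq\Lambda\qquad\text{and}\qquad\int_M|\sigma_j|\,dA\leq1.
$$

Fix a smooth convex function $f:[0,\infty)\to[0,\infty)$ with $f=0$ on $[0,1]$ and $f(2)=1$. For $0<\rho\leq1$, the set
$$
Z_\rho=\{(x,w)\in\R^m\times\R^{\ell+1}\;:\;f(|x|)+\rho^{-2}|w|^2=1\}
$$
is a smooth convex hypersurface contained in the ball of radius $3$. Thus $H_\ell\geq0$ on $Z_\rho$, and $\int_{Z_\rho}|H_k|\,dA\leq3^{n-k}\omega_n$. The part of $Z_\rho$ over $\{|x|\leq1\}$ is the tube of radius $\rho$ about the flat unit disk. Replace this part by $T_\rho(M)$. Since $M$ is flat near its boundary, for small $\rho$ we obtain a closed hypersurface $\Sigma$. Deforming $u$ linearly to zero shows that $\Sigma$ is isotopic to $Z_\rho$, and hence is a sphere. By (\ref{eqn_tube}),
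\begin{align*}
\liminf_{\rho\to0}\int_\Sigma H_\ell\,dA&\geq\binom n\ell^{-1}\omega_\ell\,\Lambda,\\
\limsup_{\rho\to0}\int_\Sigma|H_k|\,dA&\leq3^{n-k}\omega_n+\binom nk^{-1}\omega_\ell .
\end{align*}
Since $k<n$ and $\Lambda$ is arbitrary, $Q_{\ell,k}(\Sigma)$ can be made arbitrarily small. For $\ell=0$, the examples are invariant under the action of $O(n-1)$ on $(x_1,\dots,x_{n-1})$.
\end{proof}

\begin{remark}
For $3\leq k\leq n-1$, the same construction determines the exponents $p>0$ for which an inequality
$$
\int_\Sigma|H_k|^p\,dA\geq c\,|\Sigma|^{1-\frac{kp}n},\qquad c>0,
$$
holds on all closed hypersurfaces: they are exactly $p\geq n/k$. Take $\ell=0$ and corrugate one flat face of $Z_1$ by (\ref{eqn_corrugation}). Letting $\eta\to0$ and then $L\to\infty$ sends the area to infinity while the left-hand side stays bounded, so the inequality fails for $p<n/k$. For $p\geq n/k$ it holds with the constant of the round sphere, by a classical argument. The Gauss map sends the set where $\Sigma$ touches the boundary of its convex hull onto $S^n$, and $H_n\leq H_k^{n/k}$ on this set. Hence $\int_\Sigma|H_k|^{n/k}\,dA\geq\omega_n$, and H\"older's inequality applies.
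\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_two}]
Let $\ell=k-2\geq1$ and $m=n-\ell\geq3$. Let $M\subset\R^{m+1}$ be the hypersurface $\Sigma_1$ given by Theorem \ref{thm_scalar} in dimension $m$. Then $T_\rho(M)$ is a closed hypersurface in $\R^{n+1}$ for small $\rho$. Put
$$
\mu=\binom n\ell^{-1}\frac{\omega_\ell\,\omega_m}{\omega_n}.
$$
We have $\int_{S^\ell}\theta_0^2\,d\theta=\frac{\omega_\ell}{\ell+1}$ and $\binom nk=\binom n\ell\frac{m(m-1)}{(\ell+1)(\ell+2)}$. Thus (\ref{eqn_tube}) becomes
$$
\frac1{\omega_n}\int_{T_\rho(M)}H_\ell\,dA\to\mu\,\frac{|M|}{\omega_m},\qquad
\frac1{\omega_n}\int_{T_\rho(M)}|H_k|\,dA\to\frac{k\mu}2\cdot\frac1{\omega_m}\int_M|H_2|\,dA,
$$
and so
$$
\lim_{\rho\to0}Q_{\ell,k}(T_\rho(M))=\frac k2\,\mu^{2/m}\,Q_{0,2}(M).
$$

We claim that $\mu\leq2$. The $\rho$-neighborhood in $\R^{n+1}$ of the unit ball of $\R^{m+1}$ is convex and lies in a ball of radius $1+\rho$. Therefore the integral of $H_\ell$ over its boundary is at most $(1+\rho)^m\omega_n$. This boundary contains the half $\{\theta_0\geq0\}$ of the tube $T_\rho(S^m)$, on which the integral of $H_\ell$ tends to $\frac12\mu\,\omega_n$ by the computation in Example 2. The claim follows.

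Finally, put $x=\frac{m-2}2=\frac{n-k}2$. By Theorem \ref{thm_scalar}, the limit above is less than
$$
\frac k2\,2^{2/m}\left(\frac4{m-2}\right)^{1-\frac2m}=\frac{2k}{n-k}\,x^{\frac1{x+1}}\leq\frac{2k}{n-k}\,e^{1/e}<\frac{3k}{n-k}.
$$
Taking $\Sigma=T_\rho(M)$ with $\rho$ small completes the proof.
\end{proof}

We do not know whether the infimum of $Q_{0,2}$ is positive in any dimension $n\geq3$. We conjecture that it is always positive, and that it is attained by the round sphere for $n=3,4,5$.

\end{document}
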